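\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\soc}{\mathrm{soc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Locally primitive block designs]{Locally primitive block designs without the O'Nan--Scott theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hua, Li and Wu showed that a locally primitive automorphism group of a $2$-design is primitive on the points, and is almost simple or affine. We give a short proof of their theorem, including its description of the action on blocks. The proof rests on counting and on two classical theorems of Frobenius. It uses neither the O'Nan--Scott theorem nor the classification of finite simple groups.
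\end{abstract}

\maketitle

\section{Introduction}

A \emph{$2$-$(v,k,\lambda)$ design} $\cD=(\cP,\cB)$ consists of a set $\cP$ of $v$ points and a set $\cB$ of $k$-subsets of $\cP$, called blocks, with each pair of points lying in exactly $\lambda\ge1$ blocks. All designs here are \emph{non-trivial}, meaning that $2\le k<v$. We write $b=|\cB|$, and call $\cD$ \emph{symmetric} if $b=v$. The set of blocks through a point $\alpha$ is denoted by $\cD(\alpha)$, and its size $r$ does not depend on $\alpha$. A \emph{flag} is a pair $(\alpha,\beta)$ with $\alpha\in\beta\in\cB$. The group of permutations of $\cP$ preserving $\cB$ is $\Aut(\cD)$.

A permutation group is \emph{quasiprimitive} if it has no intransitive normal subgroup other than $1$. A primitive group is \emph{affine} if it has an abelian minimal normal subgroup, which is then regular. A group is \emph{almost simple} if its socle is a nonabelian simple group. The blocks of the design $\AG_i(d,q)$ are the cosets of the $i$-dimensional subspaces of $\mathbb F_q^d$, and a \emph{subdesign} is a design formed by some of these blocks on the same points.

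The study of flag-transitive designs usually begins with a reduction to affine and almost simple groups. Such reductions were found by Buekenhout, Delandtsheer and Doyen \cite{BDD} for $\lambda=1$, and by Zieschang \cite{Z88} for $\gcd(r,\lambda)=1$; see \cite{LZZ} for a more recent one. Chen, Hua, Li and Wu \cite{CHLW} replaced the arithmetic hypotheses by a local one, and related local conditions are treated in \cite{CHLW2,CWX}.

\begin{definition}
Let $G\le\Aut(\cD)$. The design $\cD$ is \emph{$G$-locally primitive} if, for every flag $(\alpha,\beta)$, the actions of $G_\alpha$ on $\cD(\alpha)$ and of $G_\beta$ on $\beta$ are both primitive.
\end{definition}

Our purpose is to give an elementary proof of their main result.

\begin{theorem}[{\cite[Theorem 1.3]{CHLW}}]\label{main}
Suppose that the $2$-design $\cD=(\cP,\cB)$ is $G$-locally primitive. Then $G$ is transitive on flags and primitive on points, and one of the following holds.
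\begin{itemize}
\item[\rm(1)] $G$ is almost simple, and is quasiprimitive on $\cB$.
\item[\rm(2)] $G$ is affine on $\cP$, and either
\begin{itemize}
\item[\rm(i)] $G$ is primitive and affine on $\cB$ as well, or
\item[\rm(ii)] $G$ is not quasiprimitive on $\cB$, and $\cD$ is a subdesign of some $\AG_i(d,q)$.
\end{itemize}
\end{itemize}
All three possibilities occur.
\end{theorem}

Non-triviality is also assumed in the proof in \cite{CHLW}, and it is needed, since every primitive group is locally primitive on a single block. Allowing repeated blocks would add nothing: the classes of equal blocks form an invariant partition of $\cD(\alpha)$ with more than one class, so they are singletons.

The proof in \cite{CHLW}, the only earlier one known to us, compares the O'Nan--Scott types of $G$ on points and on blocks. It uses the eight types of quasiprimitive groups \cite{Praeger}, the analysis of locally primitive graphs in \cite{GLP}, a proposition from \cite{Z88}, and a quoted theorem that point-regular normal subgroups are solvable. Through the O'Nan--Scott theorem it relies on the Schreier conjecture (see \cite{LPS}), and hence on the classification of finite simple groups.

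None of these results is needed below. We ask only whether $G$ is quasiprimitive on blocks and, if so, whether its socle is regular on points. The main tool is Lemma~\ref{primepower}, a counting argument which forces certain semiregular normal subgroups to have prime power order.

Several steps come from earlier work, and we prove them in full. Lemmas~\ref{primitive} and~\ref{disjoint} are essentially Lemmas~5.1 and~5.2 of \cite{CHLW}. The regularity step in Lemma~\ref{affine} is the part played in \cite{CHLW} by \cite[Proposition~2]{Z88}. Lemma~\ref{reduction} combines the usual first step towards the O'Nan--Scott theorem with ideas from Lemmas~3.4, 6.3, 8.1 and~8.4 of \cite{CHLW}. Lemma~\ref{average} is standard, as is the sum of squares in Lemma~\ref{bounds}, which comes from the theory of difference sets. Lemma~\ref{primepower} is akin to Isaacs's theorem on equally partitioned groups \cite{Isaacs}. We have not seen it, or the argument of Section~\ref{sec:regular}, elsewhere, although we were unable to compare them with Zieschang's study \cite{Z96} of point-regular normal subgroups.

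Section~\ref{sec:prelim} contains the counting lemmas, Section~\ref{sec:examples} the examples, and Section~\ref{sec:primitive} the first consequences of local primitivity. Section~\ref{sec:affine} treats groups that are not quasiprimitive on blocks. Sections~\ref{sec:reduction} and~\ref{sec:regular} show that a nonabelian socle is simple, and Section~\ref{sec:proof} assembles the proof.

\section{Preliminaries}\label{sec:prelim}

Let $\cD$ be a $2$-$(v,k,\lambda)$ design. Since $\lambda(v-1)=r(k-1)$, we may put
\[
\mu=\frac{\lambda}{r}=\frac{k-1}{v-1},\qquad\text{so that } 0<\mu<1.
\]
The following textbook facts all come from the nonsingularity of $AA^{\mathsf T}=(r-\lambda)I+\lambda J$, where $A$ is the incidence matrix; see \cite[Sections 2.1 and 2.3]{Dembowski}.

\begin{lemma}\label{standard}
We have $b\ge v$, and $\Aut(\cD)$ is faithful on $\cB$. A subgroup of $\Aut(\cD)$ has at least as many orbits on $\cB$ as on $\cP$. If $b=v$, then these two numbers of orbits are equal, $r=k$, and any two distinct blocks share exactly $\lambda$ points.
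\end{lemma}

We shall use freely that the point stabilizers of a primitive group are maximal, and that each normal subgroup of such a group is trivial or transitive. Beyond basic group theory, we need only two theorems of Frobenius \cite[Sections 9.1 and 16.8]{Hall}.

\begin{theorem}[Frobenius]\label{frobenius}
Let $L$ be a finite group.
\begin{itemize}
\item[\rm(1)] If $n$ divides $|L|$, then $n$ divides the number of $x\in L$ with $x^n=1$.
\item[\rm(2)] If $L$ is a transitive permutation group in which only the identity fixes two points, then the identity and the fixed-point-free elements form a regular subgroup.
\end{itemize}
\end{theorem}

\begin{lemma}\label{average}
Let $H\le\Aut(\cD)$ be flag-transitive, and let $(\alpha,\beta)$ be a flag. If $\Sigma\subseteq\cP\setminus\{\alpha\}$ is $H_\alpha$-invariant, then $|\beta\cap\Sigma|=\mu|\Sigma|$. In particular, for $L\trianglelefteq H$,
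\begin{equation}\label{orbit}
|\beta\cap\alpha^L|=1+\mu(|\alpha^L|-1).
\end{equation}
\end{lemma}

\begin{proof}
The $r$ blocks through $\alpha$ meet $\Sigma$ in equally many points, and they cover each point of $\Sigma$ exactly $\lambda$ times. For \eqref{orbit}, take $\Sigma=\alpha^L\setminus\{\alpha\}$.
\end{proof}

\begin{lemma}\label{primepower}
Let $H\le\Aut(\cD)$ be flag-transitive, and let $L\trianglelefteq H$ be semiregular on $\cP$, of order $c>1$. If the integer $\ell=1+\mu(c-1)$ divides $c$, then $c$ is a prime power.
\end{lemma}

\begin{proof}
Write $c=\ell u$. Then
\[
\mu(c-1)=\ell-1>0,\qquad (1-u\mu)(c-1)=u-1>0.
\]
Let $p$ be a prime dividing $c$, and let $n$ be the largest divisor of $c$ coprime to $p$. Let $S$ be the set of elements of $L$ of order divisible by $p$. Then $0<|S|\le c-1$, and $n$ divides $|S|$ by Theorem~\ref{frobenius}(1).

For a point $\alpha$, the set $\alpha^S$ is $H_\alpha$-invariant, omits $\alpha$ and has size $|S|$. So $\mu|S|$ is an integer by Lemma~\ref{average}. It is a multiple of $n$, because $\mu|S|(c-1)=(\ell-1)|S|$ and $\gcd(n,c-1)=1$. Hence $\mu|S|$ and $(1-u\mu)|S|$ are positive multiples of $n$, and they are at most $\ell-1$ and $u-1$ respectively. Thus $n^2<\ell u=c$, that is, the $p$-part of $c$ exceeds $\sqrt c$. This cannot hold for two different primes.
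\end{proof}

\section{Examples}\label{sec:examples}

The following small examples are among those given in \cite{CHLW}.

\begin{example}\label{fano}
The Fano plane has point set $\mathbb Z_7$, and its blocks are the translates of $\{1,2,4\}$. The group of maps $x\mapsto 2^ix+a$ is flag-transitive, and so is locally primitive because $k=r=3$. It gives case~(2)(i) of Theorem~\ref{main}. The full automorphism group is the simple group $\mathrm{PGL}_3(2)$, which gives case~(1).
\end{example}

\begin{example}\label{plane}
The group $\mathrm{AGL}_2(3)$ acts on $\AG_1(2,3)$ with local actions $\mathrm S_4$ and $\mathrm S_3$. Its translation subgroup has four orbits on blocks, so it gives case~(2)(ii).
\end{example}

\section{Primitivity on points and blocks}\label{sec:primitive}

From now on, $\cD$ is a $G$-locally primitive $2$-design.

\begin{lemma}\label{primitive}
The group $G$ is flag-transitive and point-primitive, and $G=\langle G_\alpha,G_\beta\rangle$ for every flag $(\alpha,\beta)$.
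\end{lemma}

\begin{proof}
Any two points lie in a block, whose stabilizer maps one to the other. So $G$ is transitive on points, and hence on flags, as $G_\alpha$ is transitive on $\cD(\alpha)$.

Suppose that some class of a $G$-invariant partition of $\cP$ contains two points. A block through them lies inside that class, since its stabilizer is primitive on it. By block-transitivity, every block lies inside a class, so there is only one class. Thus $G$ is primitive on $\cP$. Finally, $G_\alpha$ is maximal in $G$, and $G_\beta$ moves $\alpha$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $\beta$ be a block, and let $G_\beta\le H<G$. If $h\in H$ and $\beta^h$ meets $\beta$, then $\beta^h=\beta$.
\end{lemma}

\begin{proof}
Take $\alpha\in\beta\cap\beta^h$. The group $H_\alpha$ contains the maximal subgroup $G_{\alpha\beta}$ of $G_\alpha$, and $H_\alpha\ne G_\alpha$ by Lemma~\ref{primitive}. So $H_\alpha=G_{\alpha\beta}$. As $\alpha^{h^{-1}}\in\beta$, there is $g\in G_\beta$ with $h^{-1}g\in H_\alpha\le G_\beta$. Hence $h\in G_\beta$.
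\end{proof}

\section{Affine groups on points}\label{sec:affine}

\begin{lemma}\label{affine}
If $G$ is not quasiprimitive on $\cB$, then $G$ is affine on $\cP$, and $\cD$ is a subdesign of $\AG_i(d,p)$ for some prime $p$ and some $0<i<d$.
\end{lemma}

\begin{proof}
Choose a minimal normal subgroup $N$ of $G$ which is intransitive on $\cB$. It is transitive on $\cP$. For each block $\beta$ we have $NG_\beta<G$, so the blocks in $\beta^N$ partition $\cP$ by Lemma~\ref{disjoint}. Therefore $k$ divides $v$, and an element of $N$ fixing a point fixes every block through that point.

Write $\Lambda(\gamma,\delta)$ for the set of $\lambda$ blocks through two distinct points $\gamma,\delta$. Suppose that $1\ne x\in N$ fixes two points $\alpha,\alpha'$. Let $\gamma$ be any point moved by $x$, and $\delta$ any point fixed by $x$. Each block in $\Lambda(\gamma,\delta)$ is fixed by $x$ and so contains $\gamma^x$. Comparing sizes, we get $\Lambda(\gamma,\delta)=\Lambda(\gamma,\gamma^x)$. The cases $\delta=\alpha$ and $\delta=\alpha'$ show that these blocks contain $\alpha$ and $\alpha'$. Hence $\Lambda(\gamma,\delta)=\Lambda(\alpha,\alpha')$ for all such $\gamma$ and $\delta$. A block through $\alpha$ and $\alpha'$ then contains every point, contrary to $k<v$.

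By Theorem~\ref{frobenius}(2), the identity and the fixed-point-free elements of $N$ form a regular subgroup. It is normal in $G$, so it equals $N$. Now Lemma~\ref{primepower}, with $c=v$ and $\ell=k$, shows that $|N|$ is a power of a prime $p$. Being minimal normal, $N$ is elementary abelian, and we may identify $\cP$ with $N=\mathbb F_p^d$. Each block $\beta$ is a class of the translation-invariant partition $\beta^N$, and so is a coset of a subspace. This subspace has order $k=p^i$ with $0<i<d$.
\end{proof}

\section{A reduction}\label{sec:reduction}

In this section and the next, we assume that $G$ is quasiprimitive on $\cB$ and that
\begin{equation}\label{socle}
N=\soc(G)=T_1\times\dots\times T_m,\qquad m\ge2,
\end{equation}
with each $T_i$ nonabelian simple. So $N$ is transitive on both $\cP$ and $\cB$, and $G$ permutes the $T_i$ by conjugation. Put $C_i=\prod_{j\ne i}T_j$, and fix a flag $(\alpha,\beta)$.

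\begin{lemma}\label{reduction}
The socle $N$ is regular on $\cP$.
\end{lemma}

\begin{proof}
Suppose that $N_\alpha\ne1$. If $N_\alpha\le N_\beta$, then $b\ge v$ gives $N_\alpha=N_\beta$. This subgroup is then normal in $\langle G_\alpha,G_\beta\rangle=G$, which is impossible. So $N_\alpha$ acts non-trivially, and hence transitively, on $\cD(\alpha)$. Thus $N$ is flag-transitive.

For $\xi\in\{\alpha,\beta\}$, let $\widehat N_\xi$ be the product of the projections of $N_\xi$ to $T_1,\dots,T_m$. It contains $N_\xi$ and is normalized by $G_\xi$. Since $N\cap\widehat N_\xi G_\xi=\widehat N_\xi$, the subgroup $\widehat N_\xi G_\xi$ is proper in $G$ unless $\widehat N_\xi=N$.

\smallskip
\emph{The point stabilizer.} Suppose that $\widehat N_\alpha=N$. Then each $(T_i)_\alpha$, being normalized by $N_\alpha$, is normal in $N$, and so is trivial. Hence each $|T_i|$ divides $v$, and $|N|$ is coprime to $v-1$. But $r$ divides both $|N|$ and $\lambda(v-1)$, so $r$ divides $\lambda$, contrary to $\lambda<r$.

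Therefore $\widehat N_\alpha G_\alpha<G$, and the maximality of $G_\alpha$ gives $\widehat N_\alpha=N_\alpha$. In particular, $N_\alpha=(T_1)_\alpha\times(C_1)_\alpha$. So $v=cd$, where $c=|\alpha^{T_1}|$ and $d=|\alpha^{C_1}|$. Both exceed $1$, since a non-trivial normal subgroup of $N$ fixes no point.

\smallskip
\emph{The block stabilizer.} As $d<v$, the group $C_1$ is intransitive on points, and hence on blocks by Lemma~\ref{standard}. So $C_1N_\beta\ne N$, whence $\widehat N_\beta\ne N$ and $\widehat N_\beta G_\beta<G$.

By \eqref{orbit}, $\beta$ contains a point $\alpha^t\ne\alpha$ with $t\in T_1$. Choose $x\in N_\beta$ with $\alpha^x=\alpha^t$, and write $x=x_1y$ with $x_1\in T_1$ and $y\in C_1$. Since $xt^{-1}\in(T_1)_\alpha\times(C_1)_\alpha$, the element $y$ fixes $\alpha$. Also $y\in\widehat N_\beta$, so $y$ fixes $\beta$ by Lemma~\ref{disjoint}. Therefore $x_1$ fixes $\beta$ and moves $\alpha$.

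It follows that the normal subgroup $(T_1)_\beta\times\dots\times(T_m)_\beta$ of $G_\beta$ is non-trivial, and hence transitive, on $\beta$. So $(T_1)_\beta\times(C_1)_\beta$ is transitive on $\beta$. An orbit length of a direct product is at most the product of the orbit lengths of its factors, and \eqref{orbit} now gives
\begin{align*}
k\le|\beta\cap\alpha^{T_1}|\,|\beta\cap\alpha^{C_1}|
&=\bigl(1+\mu(c-1)\bigr)\bigl(1+\mu(d-1)\bigr)\\
&=k-\mu(1-\mu)(c-1)(d-1),
\end{align*}
where we used $k=1+\mu(cd-1)$. This is a contradiction.
\end{proof}

\section{Regular action on points}\label{sec:regular}

By Lemma~\ref{reduction}, $N$ is regular on $\cP$. Every minimal normal subgroup of $G$ is transitive on $\cP$, so $N$ is itself minimal normal. Hence $G=NG_\beta$ permutes the $T_i$ transitively, and so does $G_\beta$. Put $c=|T_i|\ge60$, so that $v=c^m$. Since $v\le b\le|N|=v$, the design is symmetric and $N$ is regular on $\cB$.

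\begin{lemma}\label{bounds}
We have $c^{m-1}/m<k<c^{2m/3+2}$.
\end{lemma}

\begin{proof}
The points $\alpha^t$ with $1\ne t\in T_1\cup\dots\cup T_m$ form a $G_\alpha$-invariant set of size $m(c-1)$. So $\mu m(c-1)\ge1$ by Lemma~\ref{average}, and $k>\mu(c^m-1)>c^{m-1}/m$.

For the upper bound, we find a subgroup of $N$ with few orbits on $\cP$, one of which misses $\beta$. Let $Y$ be the normalizer of $T_1$ in $G_\beta$; it also normalizes $C_1$. Each block is $\beta^x$ for a unique $x=(x_1,\dots,x_m)\in N$, and $(\beta^x)^y=\beta^{y^{-1}xy}$ for $y\in Y$. So the order of $x_1$ is constant on each orbit of $C_1Y$ on $\cB$. At least two primes divide $|T_1|$, so at least three orders occur. Thus $C_1Y$ has at least three orbits on $\cB$, and hence on $\cP$ by Lemma~\ref{standard}.

Let $\Omega_i$ be the set of orbits of $C_i$ on $\cP$. Each of them consists of the points $\alpha^x$ with a prescribed value of $x_i$. We have just shown that $Y$ has at least three orbits on $\Omega_1$. So $G_\beta$ has at least three orbits on $\Omega=\Omega_1\cup\dots\cup\Omega_m$, and each of them meets every $\Omega_i$. The point $\alpha$ lies in exactly $m$ members of $\Omega$, and so lies in at most $m/3$ members of some $G_\beta$-orbit $U$. By transitivity, each point of $\beta$ lies in at most $m/3$ members of $U$.

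Put $j=\lfloor m/3\rfloor+1$, and choose $\omega_i\in U\cap\Omega_i$ for $1\le i\le j$. Then $\omega_1\cap\dots\cap\omega_j$ misses $\beta$. It is one of the $n=c^j$ orbits of $L=T_{j+1}\times\dots\times T_m$ on $\cP$. Let these orbits meet $\beta$ in $k_1,\dots,k_n$ points. Counting ordered pairs of points of $\beta$ in the same $L$-orbit, and using Lemma~\ref{standard}, we get
\[
\sum_{i=1}^n k_i^2=\sum_{x\in L}|\beta\cap\beta^x|=k+\lambda\Bigl(\frac vn-1\Bigr).
\]
Some $k_i$ is zero, and $\lambda v=k^2-k+\lambda<k^2$. Therefore
\[
\frac{k^2}{n^2}\le\sum_{i=1}^n\Bigl(k_i-\frac kn\Bigr)^2=k-\lambda+\frac{\lambda v-k^2}{n}<k,
\]
and so $k<n^2\le c^{2m/3+2}$.
\end{proof}

\begin{lemma}\label{simple}
No group $G$ that is quasiprimitive on $\cB$ has a socle of the form \eqref{socle}.
\end{lemma}

\begin{proof}
Lemma~\ref{bounds} gives $c^{m/3-3}<m$. As $c\ge60$, this forces $m\le11$. Hence $m\cdot m!\le(2m)^{m-1}<c^{m-1}$, and the lower bound in Lemma~\ref{bounds} yields $r=k>m!$.

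Let $K\ge N$ be the kernel of the action of $G$ on $\{T_1,\dots,T_m\}$. Since $|G_\alpha:K_\alpha|\le m!<r$, the normal subgroup $K_\alpha$ of $G_\alpha$ is non-trivial, and hence transitive, on $\cD(\alpha)$. So $K$ is flag-transitive, and we may apply \eqref{orbit} to its normal subgroups $T_1$ and $T_1T_2$. Each $T_1$-orbit meets $\beta$ in $0$ or $\ell=1+\mu(c-1)$ points, so $\ell$ divides
\[
|\beta\cap\alpha^{T_1T_2}|=1+\mu(c^2-1)=\ell(c+1)-c.
\]
Thus $\ell$ divides $c$. By Lemma~\ref{primepower}, applied to $T_1\trianglelefteq K$, the nonabelian simple group $T_1$ has prime power order, which is absurd.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{primitive} gives flag-transitivity and point-primitivity. If $G$ is not quasiprimitive on $\cB$, then (2)(ii) holds by Lemma~\ref{affine}. So assume that $G$ is quasiprimitive on $\cB$.

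Suppose that $G$ has an abelian minimal normal subgroup $N$. Then $G$ is affine on $\cP$. Moreover, $N$ is faithful and transitive on $\cB$, and hence regular on $\cB$. A block stabilizer is therefore a complement to $N$. It is maximal in $G$, since it normalizes no proper non-trivial subgroup of $N$. So (2)(i) holds.

Otherwise $\soc(G)$ is a direct product of nonabelian simple groups. It has only one factor by Lemma~\ref{simple}, so (1) holds. Examples~\ref{fano} and~\ref{plane} realize the three cases.
\end{proof}

\end{document}
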